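\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathbb D}
\newcommand{\h}{\mathscr H}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\tp}{\mathsf t}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\ROLA}{\mathrm{ROL}_{\mathrm A}}
\newcommand{\CAb}{\mathrm C_{\mathrm A,\infty}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[An elementary proof of the trace formula]
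{An elementary proof of the trace formula for relatively trace class
perturbations of dissipative operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Aleksandrov and Peller.
A pair of maximal dissipative operators with relatively trace class difference
has a spectral shift function integrable with the weight $(1+|t|)^{-1}$, and
the Lifshits--Krein trace formula holds for all such pairs precisely on the
class of analytic relatively operator Lipschitz functions. The proof works with
power series in strict contractions and rests on the parallelogram identity and
on a single trace class matrix. It does not use double operator integrals,
Schur multipliers or any previously known trace formula.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}\label{intro}

In the recent paper \cite{AP4}, Aleksandrov and Peller carried over to
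dissipative operators their results \cite{AP2} on relative perturbations of
self-adjoint operators. Let $L$ be a maximal dissipative operator and let $M$ be
a dissipative operator with $\Dom(L)\subset\Dom(M)$. One says that $M-L$ is a
{\it relatively bounded} perturbation of $L$ if the operator
\begin{equation}\label{C}
C=(M-L)(L+\ri I)^{-1}
\end{equation}
is bounded, and a {\it relatively trace class} perturbation if $C$ lies in the
trace class $\bS_1$. Denote by $\CAb$ the algebra of bounded analytic functions
in the upper half-plane $\C_+$ that are continuous on $\C_+\cup\R$. The class
$\ROLA$ of {\it analytic relatively operator Lipschitz functions} consists of
those $f\in\CAb$ for which there is a constant $c$ such that
\begin{equation}\label{ROL}
\|f(M)-f(L)\|\le c\,\|(M-L)(L+\ri I)^{-1}\|
\end{equation}
for all maximal dissipative $L$ and $M$ with relatively bounded difference.

The main theorem of \cite{AP4} (Theorems 10.1 and 10.5 of the arXiv version)
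states that if $M-L$ is a relatively trace class perturbation of $L$, then there
is a function $\bxi$ on $\R$ such that
\begin{equation}\label{weight}
\int_\R\frac{|\bxi(t)|}{1+|t|}\,\rd t<\infty
\end{equation}
and
\begin{equation}\label{TF}
\trace\big(f(M)-f(L)\big)=\int_\R f'(t)\bxi(t)\,\rd t
\end{equation}
for every $f\in\ROLA$, and that $\ROLA$ is the maximal class of functions for
which \eqref{TF} holds for all such pairs. The purpose of this paper is to prove
both assertions directly from the definition \eqref{ROL}; see Theorems
\ref{main} and \ref{max}. The only tools are the standard facts listed in
\S\,\ref{calc}.

Here is the idea. Let $T_0$ and $T_1$ be the Cayley transforms of $L$ and $M$,
and let $\f$ be the function $f$ transplanted to the unit disc. For $r<1$, the
trace of $\f(rT_1)-\f(rT_0)$ is found by differentiating a power series along
the segment $T_s=(1-s)T_0+sT_1$. The difficulty lies in letting $r$ tend to $1$,
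and two observations take care of it. First, inequality \eqref{ROL}, tested on
multiples of the bilateral shift, shows that the Taylor coefficients of a
weighted divided difference of $\f$ form a trace class matrix. Secondly, at every
interior point of the segment the parallelogram identity makes the sequence
$\|(T_1-T_0)T_s^nh\|$ square summable for each vector $h$. Together they imply
that $\f(rT_1)-\f(rT_0)$ converges in the {\it trace norm}. The same square
summability produces the function $\bxi$.

\section{\bf Cayley transforms. Functional calculus}\label{calc}

We refer to \cite{SNF} for the facts about dissipative operators and
contractions recalled here. A densely defined operator $L$ in a Hilbert space
$\h$ is {\it dissipative} if $\im(Lu,u)\ge0$ on $\Dom(L)$. In this case
$L+\ri I$ is injective, and $L$ is {\it maximal} dissipative if and only if
$L+\ri I$ is onto. The {\it Cayley transform}
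$$
L\mapsto T=(L-\ri I)(L+\ri I)^{-1}=I-2\ri(L+\ri I)^{-1}
$$
maps the maximal dissipative operators bijectively onto the contractions that do
not have the eigenvalue $1$. The subspace $\Range(I-T)=\Dom(L)$ is dense.

A contraction $T$ is {\it strict} if $\|T\|<1$. For such $T$ and for $g$ analytic
in the unit disc $\dd$, the operator $g(T)$ is given by the Taylor series, and
von Neumann's inequality says that $\|g(T)\|\le\|g\|_{H^\infty}$. To a function
$f$ in $\CAb$ we always associate the function
$$
\f(z)=f\Big(\ri\,\frac{1+z}{1-z}\Big),\qquad z\in\dd.
$$
If $T$ is the Cayley transform of $L$, the Sz.-Nagy--Foia\c s calculus gives
\begin{equation}\label{fL}
f(L)=\lim_{r\to1}\f(rT)\quad\text{in the strong operator topology}.
\end{equation}
(The operators $\f(rT)$ are uniformly bounded, and they converge on
$\Range(I-T)$ because $(1-z)\f$ is continuous in the closed disc.) Throughout the
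paper, $0<r<1$.

We write $\|\cdot\|_1$ for the norm of $\bS_1$. The dual of $\bS_1$ with respect
to the trace pairing is the space of bounded operators. If uniformly bounded
operators $A_r$ tend strongly to $I$ and $X\in\bS_1$, then $A_rX\to X$ and
$XA_r^*\to X$ in $\bS_1$; see \cite{GK}.

Finally, let $m$ be normalized Lebesgue measure on the unit circle $\T$, and let
$H^1_0$ be the subspace of the Hardy class $H^1$ of functions vanishing at $0$.
The dual of the Banach space $L^1/H^1_0$ is $H^\infty$, isometrically, with the
pairing $\langle g,[\eta]\rangle=\int_\T g\eta\,\rd m$, where $[\eta]$ is the
coset of $\eta$; see \cite[Ch.~IV]{G}.

\section{\bf Earlier trace formulae}\label{history}

For self-adjoint operators with trace class difference, formula \eqref{TF} is due
to Lifshits \cite{Li} and Krein \cite{Kr}. Birman and Solomyak \cite{BS}
approached it by integrating a derivative along the segment that joins the two
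operators. Peller \cite{Pe2} developed this method to show that the formula holds
exactly for the operator Lipschitz functions. Malamud, Neidhardt and Peller
treated contractions and dissipative operators with trace class difference, or
trace class resolvent difference. They obtained the absolute continuity of the
spectral shift from perturbation determinants in \cite{MNP1}, and from the
Sz.-Nagy--Foia\c s theorem on dilations of completely nonunitary contractions in
\cite{MNP2}. For relatively trace class perturbations of self-adjoint operators,
condition \eqref{weight} was found by Chattopadhyay and Skripka \cite{CS}, and
the maximal class of functions in \cite{AP2}.

The only earlier proof of Theorems \ref{main} and \ref{max} that we know is the
one in \cite{AP4}. It takes from \cite{AP2} the fact that a weighted divided
difference of $f$ is a Schur multiplier, and from \cite{AP3} a representation of
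this multiplier in a Haagerup tensor product of spaces of analytic functions.
Double operator integrals with respect to semi-spectral measures, a theorem on
strong differentiability and a lemma on functions of the first Baire class then
give \eqref{TF} with a measure in place of $\bxi(t)\,\rd t$. The absolute
continuity of this measure is deduced from the trace formula of \cite{MNP2} and
the F.~and M.~Riesz theorem, and maximality from the self-adjoint theorem of
\cite{AP2}. The recent work \cite{APZ} on fractional relative perturbations of
self-adjoint operators follows the same scheme. None of these results is needed
below.

We do borrow several ideas. Integration along a segment comes from \cite{BS};
segments of contractions, and integration of cosets modulo $H^1$, appear in
\cite{MNP1}. Lemma \ref{smooth} is a quantitative counterpart of the use of
completely nonunitary contractions in \cite{MNP2}, and its conclusion is a
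discrete form of smoothness in the sense of Kato \cite{Ka}. Lemma \ref{matrix}
is a weighted version of Peller's observation \cite{Pe1} that operator Lipschitz
functions generate trace class Hankel operators. The duality in Lemma \ref{dual}
and the orthogonal sums in Theorem \ref{max} are standard devices; see the survey
\cite{AP1}. The step that appears to be new is Lemma \ref{limit}. It replaces
both the Haagerup representation and the absolute continuity theorems.

\section{\bf Relative perturbations and segments of contractions}\label{segment}

For contractions $T_0$ and $T_1$ and for $0\le s\le1$, put
$$
\Delta=T_1-T_0,\qquad T_s=T_0+s\Delta,\qquad C_{s,r}=r(I-rT_s)^{-1}\Delta.
$$
Suppose that $T_0$ and $T_1$ are the Cayley transforms of maximal dissipative
operators $L$ and $M$, and that $C$ is a bounded operator. Then
\begin{equation}\label{dict}
\Dom(L)\subset\Dom(M)\ \text{ and \eqref{C} holds}
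\quad\Longleftrightarrow\quad \Delta=(I-T_1)C.
\end{equation}
Indeed, each side says that $(L+\ri I)^{-1}=(M+\ri I)^{-1}(I+C)$.

\begin{lem}\label{path}
Let $L$ be maximal dissipative and let $M$ be dissipative with
$\Dom(L)\subset\Dom(M)$. Suppose that the operator $C$ in \eqref{C} is compact or
has norm less than $1$. Then $M$ is maximal dissipative and $I+tC$ is invertible
for $0\le t\le1$. Moreover, if $T_0$ and $T_1$ are the Cayley transforms of $L$
and $M$, and $C_s=(I+(1-s)C)^{-1}C$, then
$$
C_{s,r}=A_{s,r}C_s,\quad\text{where}\quad\|A_{s,r}\|\le2
\quad\text{and}\quad A_{s,r}\to I\ \text{ strongly as }r\to1.
$$
\end{lem}

\begin{proof}
On $\Dom(L)$ we have $(1-t)L+tM+\ri I=(I+tC)(L+\ri I)$. The left-hand side is
injective, since $(1-t)L+tM$ is dissipative. Hence $I+tC$ is injective, and it is
invertible by the Fredholm alternative or by the Neumann series. Taking $t=1$, we
see that $M+\ri I$ is onto, so that $M$ is maximal.

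By \eqref{dict}, $I-T_s=(I-T_1)(I+(1-s)C)$. Therefore $I-T_s$ has dense range and
$\Delta=(I-T_s)C_s$. Thus $C_{s,r}=A_{s,r}C_s$ with
$$
A_{s,r}=r(I-rT_s)^{-1}(I-T_s)=I-(1-r)(I-rT_s)^{-1}.
$$
The second expression gives $\|A_{s,r}\|\le2$. It remains to note that
$(I-A_{s,r})(I-T_s)=(1-r)r^{-1}A_{s,r}\to0$, so that $A_{s,r}\to I$ on a dense
set.
\end{proof}

In particular, if $C\in\bS_1$, then $s\mapsto C_s$ is continuous in $\bS_1$ on
$[0,1]$, and so
\begin{equation}\label{Csr}
\sup_{s,r}\|C_{s,r}\|_1<\infty
\qquad\text{and}\qquad
\lim_{r\to1}\|C_{s,r}-C_s\|_1=0\quad\text{for each }s.
\end{equation}

\begin{lem}\label{smooth}
Let $T_0$ and $T_1$ be contractions and let $0<s<1$. Then for every vector $h$,
$$
\sum_{n\ge0}\|\Delta T_s^nh\|^2\le\frac{\|h\|^2}{s(1-s)}
\qquad\text{and}\qquad
\sum_{n\ge0}\|\Delta^*T_s^{*n}h\|^2\le\frac{\|h\|^2}{s(1-s)}.
$$
\end{lem}

\begin{proof}
By the weighted parallelogram identity,
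$$
s(1-s)\|\Delta h\|^2=(1-s)\|T_0h\|^2+s\|T_1h\|^2-\|T_sh\|^2
\le\|h\|^2-\|T_sh\|^2.
$$
Replace $h$ with $T_s^nh$ and sum over $n$. For the second inequality, apply the
first one to $T_0^*$ and $T_1^*$.
\end{proof}

\section{\bf Differentiation of functions of strict contractions}\label{diff}

Let $\f$ be analytic in $\dd$. Define numbers $\gamma_{jk}$ by
$$
\Phi(z,w)=(1-z)\frac{\f(z)-\f(w)}{z-w}=\sum_{j,k\ge0}\gamma_{jk}z^jw^k,
\qquad z,w\in\dd.
$$
For a strict contraction $T$ and a bounded operator $X$, put
$$
\Psi_T(X)=\sum_{j,k\ge0}\gamma_{jk}T^jXT^k
=(I-T)\sum_{j,k\ge0}\widehat\f(j+k+1)\,T^jXT^k .
$$
Since $\sum|\gamma_{jk}|r^{j+k}<\infty$ for $r<1$, the series converges
absolutely and depends continuously on $T$ and $X$. The identity
$R^n-T^n=\sum_{j+k=n-1}R^j(R-T)T^k$ shows that
\begin{equation}\label{der}
\lim_{\e\to0}\frac{\f\big(T+\e(I-T)X\big)-\f(T)}{\e}=\Psi_T(X).
\end{equation}
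All this holds in the operator norm, and also in the trace norm if $X\in\bS_1$.
As $(I-rT_s)C_{s,r}=r\Delta$, formula \eqref{der} computes the derivative of
$s\mapsto\f(rT_s)$, and we obtain
\begin{equation}\label{int}
\f(rT_1)-\f(rT_0)=\int_0^1\Psi_{rT_s}(C_{s,r})\,\rd s
\end{equation}
for arbitrary contractions $T_0$ and $T_1$. If $\Delta\in\bS_1$, the integrand is
continuous in $\bS_1$.

\medskip

{\bf Definition.} We denote by $\vk(\f)$ the supremum of $\|\Psi_T(X)\|$ over all
strict contractions $T$ and all operators $X$ with $\|X\|\le1$.

\begin{lem}\label{dual}
{\rm(a)} If $f$ satisfies \eqref{ROL}, then $\vk(\f)\le c$.

{\rm(b)} The number $\vk(\f)$, finite or not, is also the supremum of
$\|\Psi_T(X)\|_1$ over all strict contractions $T$ and all $X$ with
$\|X\|_1\le1$.
\end{lem}

\begin{proof}
(a) For small $\e>0$, the operators $T_0=T-\e(I-T)X$ and $T_1=T$ are strict
contractions. By \eqref{dict}, they are the Cayley transforms of a pair $L$, $M$
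with $C=\e X$. Hence $\|\f(T_1)-\f(T_0)\|\le c\e\|X\|$, and the claim follows
from \eqref{der}.

(b) Let $Y\mapsto Y^\tp$ be transposition with respect to an orthonormal basis.
It preserves both norms and reverses products. Comparing the series term by term,
we get
$$
\trace\big(\Psi_T(X)Y^\tp\big)=\trace\big(X\,\Psi_{T^\tp}(Y)^\tp\big)
$$
for $X\in\bS_1$ and bounded $Y$. So the norm of $\Psi_T$ on $\bS_1$ equals the
norm of $\Psi_{T^\tp}$ on the space of bounded operators.
\end{proof}

\begin{lem}\label{matrix}
Suppose that $\vk(\f)<\infty$. Then the matrices
$\Gamma_r=\{\gamma_{jk}r^{j+k}\}_{j,k\ge0}$, regarded as operators on $\ell^2$,
converge in the trace norm as $r\to1$.
\end{lem}

\begin{proof}
Let $U$ be the bilateral shift, $Ue_n=e_{n+1}$, $n\in\Z$, and let
$X=(\cdot,e_0)e_0$. Then
$$
\Psi_{rU}(X)=\sum_{j,k\ge0}\gamma_{jk}r^{j+k}(\cdot,e_{-k})e_j,
$$
and so $\|\Gamma_r\|_1\le\vk(\f)$ by Lemma \ref{dual}(b). Letting $r\to1$, we see
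that every finite section of $\Gamma=\{\gamma_{jk}\}$ has trace norm at most
$\vk(\f)$. Hence $\Gamma\in\bS_1$. Now $\Gamma_r=D_r\Gamma D_r$, where the
self-adjoint contractions $D_r=\diag(1,r,r^2,\dots)$ tend strongly to $I$.
Therefore $\Gamma_r\to\Gamma$ in $\bS_1$.
\end{proof}

\section{\bf The trace formula and the maximal class of functions}\label{final}

\begin{thm}\label{main}
Suppose that $L$ is maximal dissipative, $M$ is dissipative, and $M-L$ is a
relatively trace class perturbation of $L$. Then $M$ is maximal dissipative, and
there is a measurable function $\bxi$ satisfying \eqref{weight} such that, for
every $f\in\ROLA$, the operator $f(M)-f(L)$ belongs to $\bS_1$ and formula
\eqref{TF} holds.
\end{thm}

The maximality of $M$ is part of Lemma \ref{path}. Let $T_0$ and $T_1$ be the
Cayley transforms of $L$ and $M$; then $\Delta\in\bS_1$ by \eqref{dict}. Fix $f$
in $\ROLA$, so that $\vk(\f)<\infty$.

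Along with $\Psi_T$ we use a second linear map on $\bS_1$, which does not involve
$f$. For a strict contraction $T$, put
$$
\Lambda_T(X)=\Big[\sum_{n\ge0}\trace(T^nX)\,\bar\zeta^{\,n}\Big]\in L^1/H^1_0,
$$
where $\zeta$ is the variable on $\T$. It depends continuously on $T$ and $X$, and
\begin{equation}\label{pair}
\langle g,\Lambda_T(X)\rangle=\trace\big(g(T)X\big),\qquad g\in H^\infty.
\end{equation}
By von Neumann's inequality and by Lemma \ref{dual}(b), respectively,
\begin{equation}\label{bounds}
\|\Lambda_T(X)\|_{L^1/H^1_0}\le\|X\|_1
\qquad\text{and}\qquad
\|\Psi_T(X)\|_1\le\vk(\f)\|X\|_1 .
\end{equation}

\begin{lem}\label{limit}
Let $0<s<1$. As $r\to1$, the operators $\Psi_{rT_s}(C_{s,r})$ converge in $\bS_1$
and the cosets $\Lambda_{rT_s}(C_{s,r})$ converge in $L^1/H^1_0$.
\end{lem}

\begin{proof}
Write $T=T_s$. Let $\mathscr X$ be the set of all $X$ in $\bS_1$ for which both
$\Psi_{rT}(X)$ and $\Lambda_{rT}(X)$ converge in norm. By \eqref{bounds},
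$\mathscr X$ is a closed subspace of $\bS_1$.

Let $A$ be a bounded operator that commutes with $T$, and consider
$$
X=(\cdot,v)u,\qquad\text{where}\quad u=A\Delta a,\quad v=\Delta^*b,\quad a,b\in\h.
$$
We have $(h,T^ju)=(\Delta^*T^{*j}A^*h,a)$ and $(T^kh,v)=(\Delta T^kh,b)$. So by
Lemma \ref{smooth}, the formulae
$$
Vh=\{(h,T^ju)\}_{j\ge0}\qquad\text{and}\qquad Wh=\{(T^kh,v)\}_{k\ge0}
$$
define bounded operators from $\h$ to $\ell^2$. Since $T^jXT^kh=(T^kh,v)T^ju$, we
obtain
$$
\Psi_{rT}(X)=V^*\Gamma_rW
\qquad\text{and}\qquad
\Lambda_{rT}(X)=\Big[\sum_{n\ge0}r^n(T^nu,v)\,\bar\zeta^{\,n}\Big].
$$
The first expression converges in $\bS_1$ by Lemma \ref{matrix}. The function in
brackets converges in $L^2(\T)$, because $\{(T^nu,v)\}_{n\ge0}=Wu\in\ell^2$. Thus
$X\in\mathscr X$.

The Schmidt expansion $\Delta=\sum_n\sigma_n(\cdot,v_n)u_n$, $\sigma_n>0$,
converges in $\bS_1$, and in it $u_n\in\Range\Delta$ and $v_n\in\Range\Delta^*$.
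Hence $A\Delta\in\mathscr X$. In particular, $C_{s,\rho}\in\mathscr X$ for every
$\rho\in(0,1)$, and so $C_s\in\mathscr X$ by \eqref{Csr}. Finally, \eqref{Csr}
and \eqref{bounds} show that replacing $C_s$ with $C_{s,r}$ in $\Psi_{rT}(C_s)$
and $\Lambda_{rT}(C_s)$ does not affect the limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the two integrals
$$
\f(rT_1)-\f(rT_0)=\int_0^1\Psi_{rT_s}(C_{s,r})\,\rd s
\qquad\text{and}\qquad
\lambda_r=\int_0^1\Lambda_{rT_s}(C_{s,r})\,\rd s,
$$
the first of which is \eqref{int}. The integrands are continuous in $s$. They are
uniformly bounded by \eqref{Csr} and \eqref{bounds}, and they converge for every
$s\in(0,1)$ by Lemma \ref{limit}. By dominated convergence, the first integral
converges in $\bS_1$ and the second in $L^1/H^1_0$. By \eqref{fL}, the limit of
the first is $f(M)-f(L)$, which therefore belongs to $\bS_1$. The limit of the
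second is the coset of a function $\eta\in L^1(\T)$ that does not depend on $f$.

Put $g(z)=\Phi(z,z)=(1-z)\f'(z)$. Since $\Psi_{zI}(I)=g(z)I$, we have
$|g|\le\vk(\f)$ in $\dd$. For a strict contraction $T$ and $X\in\bS_1$, formula
\eqref{pair} gives
$$
\trace\Psi_T(X)=\sum_{j,k\ge0}\gamma_{jk}\trace(T^{j+k}X)
=\trace\big(g(T)X\big)=\langle g,\Lambda_T(X)\rangle .
$$
Hence $\trace\big(\f(rT_1)-\f(rT_0)\big)=\langle g,\lambda_r\rangle$, and in the
limit
\begin{equation}\label{disc}
\trace\big(f(M)-f(L)\big)=\int_\T g\eta\,\rd m .
\end{equation}

It remains to return to the real line. We have
$g\big(\frac{w-\ri}{w+\ri}\big)=(w+\ri)f'(w)$ for $w\in\C_+$. So $f'$ is bounded
in $\C_+$. Letting $y\to0$ in
$f(b+\ri y)-f(a+\ri y)=\int_a^bf'(t+\ri y)\,\rd t$, we see that the boundary
values of $f'$ coincide almost everywhere with the derivative of $f$ on $\R$. The
substitution $\zeta=\frac{t-\ri}{t+\ri}$, for which
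$\rd m=\frac{\rd t}{\pi(1+t^2)}$, now turns \eqref{disc} into \eqref{TF} with
$$
\bxi(t)=\frac1{\pi(t-\ri)}\,\eta\Big(\frac{t-\ri}{t+\ri}\Big).
$$
Finally, $\int_\R|\bxi(t)|\,|t+\ri|^{-1}\,\rd t=\|\eta\|_{L^1}$, which gives
\eqref{weight}.
\end{proof}

We turn to maximality. It is enough to assume that the left-hand side of
\eqref{TF} makes sense.

\begin{thm}\label{max}
Let $f\in\CAb$. Suppose that $f(M)-f(L)\in\bS_1$ whenever $L$ and $M$ are maximal
dissipative and $M-L$ is a relatively trace class perturbation of $L$. Then
$f\in\ROLA$.
\end{thm}

\begin{proof}
We first show that $\vk(\f)<\infty$. If this is not so, Lemma \ref{dual}(b)
provides strict contractions $R_n$ and operators $X_n$, $n\ge1$, such that
$\|X_n\|_1=1$ and $\|\Psi_{R_n}(X_n)\|_1>2^n$. By \eqref{der}, we can choose an
integer $N_n$ so large that, with $\e_n=2^{-n}/N_n$, the operator
$R_n'=R_n-\e_n(I-R_n)X_n$ is a strict contraction and
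$$
\|\f(R_n)-\f(R_n')\|_1>2^n\e_n=1/N_n .
$$
Let $T_0$, $T_1$ and $C$ be the orthogonal sums of the operators $R_n'$, $R_n$
and $\e_nX_n$ respectively, the $n$th summand being repeated $N_n$ times. The
contractions $T_0$ and $T_1$ do not have the eigenvalue $1$, so they are the
Cayley transforms of maximal dissipative operators $L$ and $M$. We have
$T_1-T_0=(I-T_1)C$ and $\|C\|_1=\sum2^{-n}<\infty$. By \eqref{dict}, $M-L$ is a
relatively trace class perturbation of $L$. However, by \eqref{fL},
$$
\|f(M)-f(L)\|_1=\sum_{n\ge1}N_n\|\f(R_n)-\f(R_n')\|_1=\infty,
$$
a contradiction.

Now let $L$ and $M$ be any maximal dissipative operators for which the operator
$C$ in \eqref{C} is bounded. If $\|C\|\ge\frac12$, then
$\|f(M)-f(L)\|\le2\|f\|_\infty\le4\|f\|_\infty\|C\|$. If $\|C\|<\frac12$, then
$\|C_{s,r}\|\le2\|C_s\|\le4\|C\|$ by Lemma \ref{path}. So \eqref{int} and
\eqref{fL} give $\|f(M)-f(L)\|\le4\vk(\f)\|C\|$. This proves \eqref{ROL}.
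\end{proof}

{\bf Remark.} In \cite{AP4} the operator $f(L)$ is also defined for possibly
unbounded Lipschitz functions $f$ analytic in $\C_+$, as $(L+\ri I)f_\ri(L)$ with
$f_\ri(w)=f(w)/(w+\ri)$. Admitting such functions does not enlarge the maximal
class. Indeed, for the pair constructed above, $f(M)-f(L)$ still acts as
$\f(R_n)-\f(R_n')$ on the summands, so the same argument gives $\vk(\f)<\infty$.
Taking $T=\diag(0,z)$ and $X=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
we find that $|\f(z)-\f(0)|=|z\,\Phi(0,z)|\le\vk(\f)$ for $z\in\dd$. Thus
$f\in\CAb$, and Theorem \ref{max} applies.

\end{document}
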